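# Separability for Algebraic Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper extends the separation theory of the untyped call-by-name λ-calculus to algebraic effects. We show that higher-order contexts observe exactly as much as *samplers*, finite first-order programs that repeatedly evaluate subterms and branch on head variables. This holds on normal forms for every effect, and on all terms for every effect satisfying a continuity condition that we call tightness. The theorems of Hyland–Wadsworth and of Leventis follow, together with their extensions to global memory. For global memory, the theory $\mathcal H$ equating meaningless terms has a unique maximal consistent extension. We also establish two limits. For angelic nondeterminism the characterization fails on infinite terms, and no reflexive cpo is fully abstract. For a certain finite effect, observational equivalence of normal forms is undecidable.

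## 1 Introduction

A theory of programs must say which programs are meaningless and which meaningful programs can be told apart. For the pure λ-calculus both answers are classical. For calculi with effects, the second has been sought one effect at a time. The aim of this paper is a single answer, parametric in the effect.

**Meaningfulness and separability.** In call-by-name, the meaningless terms are those without a head normal form. Equating them gives the theory $\mathcal H$, whose unique maximal consistent extension is the observational equivalence $\mathcal H^*$ [1]. Böhm [2] proved that distinct βη-normal forms can be separated by a context. Hyland [10] and Wadsworth [21] extended this to all terms: $\mathcal H^*$ is equality of Böhm trees up to infinite η-expansion, that is, of Nakajima trees [19].

Kesner, Arrial and Guerrieri [12] develop meaningfulness, $\mathcal H$ and $\mathcal H^*$ for the distant Bang calculus dBang, which subsumes call-by-name and call-by-value. They leave separability open, and name the extension to effects, such as memory and nondeterminism, as a further goal.

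**Algebraic effects.** Following Plotkin and Power [20], an effect is given by operations such as choice, reading or writing. A program evaluates to a possibly infinite tree of operations, and observing the program means evaluating that tree in an algebra. Evaluating one subterm twice may now give two results. A context therefore learns more by repeating an experiment, and the pure description of $\mathcal H^*$ no longer applies.

**State of the Art.** De'Liguoro and Piperno [7] prove a semi-separation theorem for nondeterministic choice. Leventis [17] proves that probabilistic Nakajima trees characterize observational equivalence for probabilistic choice; see also [5]. For arbitrary algebraic effects, Johann, Simpson and Voigtländer [11] give a generic operational metatheory. Dal Lago and Gavazzo [6] give normal form bisimulations that are sound but not complete in general. Full abstraction is known to fail for particular models of nondeterministic and resource calculi [9, 3]. Böhm trees for pure dBang are developed in [4]. We know of no separation theorem that is generic in the effect.

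Our proofs build on Böhm's extraction of subterms by tupling [2] and on Krivine's machine [13]. Testing by repeated sampling comes from Larsen and Skou [15]. It is used in [17] and studied for general monads by Moss and Perrone [18].

**Our Contributions.**

1. We prove that the observational preorder coincides with the sampler preorder, on normal forms for *every* effect and on all terms for every *tight* effect (Theorem 9). Probabilistic choice, demonic choice and global memory are tight in any combination. So are input/output and exceptions.
2. We deduce a tree characterization for probability combined with global memory (Theorem 11), which subsumes the results of [10, 21, 17]. For global memory we show that $\mathcal H$ has a unique maximal consistent extension (Corollary 12).
3. We show that some hypothesis like tightness is needed: angelic choice violates the conclusion of Theorem 9. Moreover, no reflexive cpo is fully abstract for it (Theorem 14).
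4. We exhibit a finite effect for which observational equivalence of normal forms is undecidable (Theorem 15). So in general samplers cannot be replaced by effectively comparable trees.

The results concern call-by-name. We do not obtain a separation theorem for the whole of dBang; Section 6 indicates the obstacle.

**Roadmap.** Section 2 presents the calculus. Section 3 characterizes the observational preorder. Section 4 derives the results on trees and on $\mathcal H$. Section 5 proves the two negative results, and Section 6 concludes. The longer proofs are in the appendices.

## 2 The Effectful Call-by-Name Calculus

### 2.1 Syntax and Operational Semantics

Fix a signature $\Sigma$ of operation symbols of finite arity. Terms are given by

$$t,u ::= x \mid \lambda x.t \mid t\,u \mid \mathsf{op}(t_1,\dots,t_k).$$

We set $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. A **context** $C$ is a term with a hole $\diamond$, and $C\langle t\rangle$ may capture variables of $t$. **Normal forms** are given by $n ::= \lambda x.n \mid \mathsf{op}(\vec n) \mid y\,\vec n$.

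The variables are partitioned into infinitely many infinite sequences $\alpha=\alpha_0\cdot\alpha_1\cdots$, called **streams**. A stream is **fresh** for a term if none of its variables is free in that term. A **stack** $\pi=\pi_0\cdot\pi_1\cdots$ is an infinite sequence of terms, so every stream is a stack. A **process** is a pair $t\star\pi$. It evolves by the rules

$$t\,u\star\pi\to t\star u\cdot\pi,\qquad \lambda x.t\star u\cdot\pi\to t\{u/x\}\star\pi,$$

$$\mathsf{op}(t_1,\dots,t_k)\star\pi\to\mathsf{op}(t_1\star\pi,\dots,t_k\star\pi).$$

A process $y\star\pi$ is **final**. Running a process $P$ produces a possibly infinite **tree** $\mathrm{Tr}(P)$. Its nodes are operations and its **leaves** are final processes. An infinite run that meets no further operation is recorded as $\bot$, which does not count as a leaf.

If $\alpha$ is fresh for $t$, every leaf of $\mathrm{Tr}(t\star\alpha)$ has the form

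$$y\star u_0\cdots u_{m-1}\cdot\alpha_n\cdot\alpha_{n+1}\cdots. \tag{1}$$

This leaf represents the head normal form $\lambda\alpha_0\dots\alpha_{n-1}.\,y\,u_0\cdots u_{m-1}$ together with its η-expansions at the root.

The rules commute with substitution. This gives the following fact.

**Lemma 1.** *For every simultaneous substitution $\sigma$, the tree $\mathrm{Tr}(P\sigma)$ is obtained from $\mathrm{Tr}(P)$ by replacing each leaf $Q$ by $\mathrm{Tr}(Q\sigma)$.*

### 2.2 Effects and Observations

**Definition 2.** An **effect** consists of a signature $\Sigma$, a dcpo $A$ with least element $\bot$, a Scott-continuous operation on $A$ for each symbol of $\Sigma$, and an element $1\in A$.

Let $\tau$ be a tree and let $v$ map its leaves to $A$. We write $\tau[v]$ for the supremum of the values of the finite truncations of $\tau$. The map $v\mapsto\tau[v]$ is Scott-continuous and is compatible with grafting trees on leaves.

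We set $\mathrm{val}(P)=\mathrm{Tr}(P)[Q\mapsto1]$, and $\mathrm{val}(t)=\mathrm{val}(t\star\beta)$ for a fresh stream $\beta$. A term $t$ is **meaningless** if $\mathrm{val}(t)=\bot$. The **observational preorder** is

$$t\sqsubseteq u\iff \mathrm{val}(C\langle t\rangle)\le\mathrm{val}(C\langle u\rangle)\ \text{ for all contexts } C.$$

The associated equivalence is written $\equiv$.

**Example 3.**

- *Stochastic effects.* Let $S$ be a finite nonempty set of states, let $A=[0,1]^S$, and let $1$ be the constant function. The signature is any subset of the following: probabilistic choice $\oplus$ (average), demonic choice $\sqcap$ (minimum), and the memory operations $\mathsf{get}((a_r)_{r\in S})(s)=a_s(s)$ and $\mathsf{put}_r(a)(s)=a(r)$.
- *Free effects*, such as input/output and exceptions. Here $A$ is the set of all possibly infinite trees over $\Sigma\cup\{1,\bot\}$, ordered by approximation.
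- *Angelic choice.* Here $A=\{0,1\}$, and the only operation $+$ is the maximum.

## 3 Contexts = Samplers

A sampler stores terms at **addresses**. It can perform effects and can evaluate a stored term. It sees only the resulting head variable, and it stores the arguments at new addresses. It cannot apply one stored term to another.

**Definition 4.** **Samplers** are the finite programs

$$p ::= \bot \mid \checkmark \mid \mathsf{op}(p_1,\dots,p_k)\mid \mathsf{ask}\ a\ \mathsf{as}\ \alpha,\zeta\ \mathsf{in}\ (p_y)_{y\in F}.$$

Here $a$ is an address and $F$ is a finite set of variables. The stream $\alpha$ and the sequence of addresses $\zeta=\zeta_0\zeta_1\cdots$ are bound in the family $(p_y)$. We put $p_y=\bot$ for $y\notin F$.

Given an **environment** $e$ from addresses to terms, set $[\![\bot]\!]_e=\bot$, $[\![\checkmark]\!]_e=1$ and $[\![\mathsf{op}(\vec p)]\!]_e=\mathsf{op}([\![\vec p]\!]_e)$. With $\alpha$ renamed to be fresh for $e$, set

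$$[\![\mathsf{ask}\ a\ \mathsf{as}\ \alpha,\zeta\ \mathsf{in}\ (p_y)]\!]_e=\mathrm{Tr}(e(a)\star\alpha)\big[\,y\star\rho\mapsto[\![p_y]\!]_{e[\zeta\mapsto\rho]}\,\big].$$

If the only free address of $p$ is $o$, we write $[\![p]\!]_t$ for $[\![p]\!]_{o\mapsto t}$. We write $t\preceq u$ if $[\![p]\!]_t\le[\![p]\!]_u$ for all such $p$.

For example, consider the sampler that asks $o$, then asks the first argument twice, and succeeds if it sees $y$ and then $z$. Its value is $1/4$ on $x\,(y\oplus z)$ and $0$ on $x\,y\oplus x\,z$.

A context will be able to simulate a sampler only on leaves of bounded size, whereas a tree may have leaves of all sizes. Either of the next two conditions makes the remaining leaves harmless. Recall that the **lower topology** on $A$ is generated by the sets $\{b\mid a\not\le b\}$.

**Definition 5.** An effect is **tight** if, for every tree $\tau$, the map $v\mapsto\tau[v]$ is continuous from the product of the lower topologies to the lower topology.

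The **finitary** terms form the largest set such that, for each member $t$ and fresh $\alpha$, the tree $\mathrm{Tr}(t\star\alpha)$ has finitely many leaves and every entry of their stacks is a member.

Normal forms are finitary, and so are all pure λ-terms.

**Lemma 6.** *Stochastic effects and free effects are tight.*

The characterization rests on two propositions, one for each direction. They are proved with Lemma 6 in Appendix A.

**Proposition 7 (Soundness).** *For every effect, $t\preceq u$ implies $t\sqsubseteq u$.*

**Proposition 8 (Definability).** *Let $p$ be a sampler and let $t,u$ be terms. There are contexts $C_B$, indexed by all large integers $B$, with the following properties.*

1. *There is an increasing sequence $(a_B)$ with supremum $[\![p]\!]_t$ such that $a_B\le\mathrm{val}(C_B\langle t\rangle)$.*
2. *Suppose that the effect is tight or that $u$ is finitary. If $a\not\le[\![p]\!]_u$, then $a\not\le\mathrm{val}(C_B\langle u\rangle)$ for all large $B$.*

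**Theorem 9 (Separation).** *Suppose that the effect is tight or that $u$ is finitary. Then $t\sqsubseteq u$ if and only if $t\preceq u$.*

*Proof.* One direction is Proposition 7. For the other, suppose $[\![p]\!]_t\not\le[\![p]\!]_u$. By Proposition 8.1, some $a=a_{B_0}$ satisfies $a\not\le[\![p]\!]_u$, and $a\le\mathrm{val}(C_B\langle t\rangle)$ for all $B\ge B_0$. By Proposition 8.2, $a\not\le\mathrm{val}(C_B\langle u\rangle)$ for large $B$. Hence $t\not\sqsubseteq u$. ∎

## 4 Subsuming the Classical Separation Theorems

In this section the effect is stochastic, with operations $\mathsf{get}$, $\mathsf{put}_s$ and possibly $\oplus$. When $|S|=1$, the memory operations act as identities and may be omitted.

### 4.1 Trees

Running $t\star\alpha$ from a state $s$ gives a subprobability distribution $\mu_{t,s}$ on triples $(s',y,\rho)$, where $s'$ is the final state and $y\star\rho$ is the leaf. It satisfies

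$$\mathrm{Tr}(t\star\alpha)[y\star\rho\mapsto v(y,\rho)](s)=\sum_{s',y,\rho}\mu_{t,s}(s',y,\rho)\,v(y,\rho)(s').$$

**Definition 10.** An equivalence $R$ on terms is a **bisimulation** if the following holds whenever $t\mathrel Ru$. For every stream fresh for both terms and every state $s$, the distributions $\mu_{t,s}$ and $\mu_{u,s}$ give the same mass to each set

$$\{(s',y,\rho')\mid \rho'_i\mathrel R\rho_i\text{ for all }i\}.$$

Terms related by a bisimulation are said to **have the same Nakajima tree**.

**Theorem 11 (Tree Characterization).** *One has $t\equiv u$ if and only if $t$ and $u$ have the same Nakajima tree.*

The proof is in Appendix B. Samplers compute the moments of $\mu_{t,s}$, and the moments determine its mass on each class. For $|S|=1$, the statement is the Hyland–Wadsworth theorem without $\oplus$, and Leventis's theorem with $\oplus$.

### 4.2 The Theories $\mathcal H$ and $\mathcal H^*$

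Consider global memory without $\oplus$. A **theory** is a congruence containing β-conversion and the equations

$$\mathsf{op}(\vec t)\,u=\mathsf{op}(t_1u,\dots,t_ku),\qquad \lambda x.\mathsf{op}(\vec t)=\mathsf{op}(\lambda x.t_1,\dots,\lambda x.t_k),$$

$$\mathsf{put}_s(\mathsf{put}_r\,t)=\mathsf{put}_r\,t,\qquad \mathsf{put}_s(\mathsf{get}(\vec t))=\mathsf{put}_s\,t_s,\qquad \mathsf{get}((\mathsf{put}_s\,t)_s)=t.$$

Let $\mathcal H$ be the least theory equating all meaningless terms. Let $\mathcal H^*$ be the relation $\equiv$.

**Corollary 12.** *For global memory, $\mathcal H^*$ is the unique maximal consistent theory containing $\mathcal H$. It is equality of Nakajima trees.*

*Proof.* The two sides of each axiom have the same distributions $\mu$, as do any two meaningless terms. By Theorem 11, the congruence $\mathcal H^*$ is therefore a theory containing $\mathcal H$. It is consistent because $I\not\equiv\Omega$.

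Let $\mathcal E\supseteq\mathcal H$ be a theory that equates $t$ and $u$, where $t\not\equiv u$. We show that $\mathcal E$ is inconsistent. Up to symmetry, there are a context $C$ and a state $s$ such that $C\langle t\rangle$ reaches a leaf from $s$ and $C\langle u\rangle$ does not.

Read processes as terms, as in (1). Each step of the machine is then provable in $\mathcal E$, so $\mathsf{put}_s\,C\langle t\rangle=_{\mathcal E}\mathsf{put}_r\,h$ for some state $r$ and head normal form $h$. On the other hand, $\mathsf{put}_s\,C\langle u\rangle$ is meaningless.

Given any term $w$, there is a context built from abstractions and applications to arguments that sends $h$ to $w$. Such a context commutes with $\mathsf{put}_r$, and it preserves meaninglessness by Lemma 1. Hence $\mathsf{put}_r\,w=_{\mathcal E}\Omega$ for every $w$. It follows that

$$w=_{\mathcal E}\mathsf{get}((\mathsf{put}_r(\mathsf{put}_s\,w))_s)=_{\mathcal E}\mathsf{get}(\Omega,\dots,\Omega)$$

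for every $w$. ∎

Uniqueness depends on the effect. With one binary choice, the angelic and the demonic equivalences both equate all terms whose tree has no leaf. The first proves $x+\Omega=x$ and the second proves $x+\Omega=\Omega$, so they have no common consistent extension.

## 5 The Limits of Separability

### 5.1 Angelic Choice

Let $\Theta$ be Turing's fixed point combinator, and set

$$T=\Theta\,(\lambda z.\,I+\lambda x.z),\qquad t_1=\lambda f.\,f\,T\,T,\qquad t_2=\lambda f.\,(f\,T\,\Omega+f\,\Omega\,T).$$

The term $T$ may discard any number of arguments and then behave as $I$. Thus it acts as an error that ends the computation successfully. The next lemma, proved in Appendix C, is an instance of the law behind Laird's bistable functions [14].

**Lemma 13.** *For angelic choice, $t_1\equiv t_2$.*

Now consider the sampler that asks $o$ and then asks each of the two arguments. It succeeds on $t_1$ and fails on $t_2$. So Theorem 9 is false without a hypothesis, and angelic choice is not tight.

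The same pair of terms excludes every Scott-continuous model. Recall that a **reflexive cpo** is a pointed dcpo $D$ of which $[D\to D]$ is a continuous retract.

**Theorem 14.** *Let $D$ be a reflexive cpo, and interpret $+$ by any continuous binary operation on $D$. Then equality in $D$ differs from angelic observational equivalence on closed terms.*

*Proof.* Suppose that they coincide. Let $a$ and $b$ be the denotations of $T$ and $\Omega$, so that $a\ne b$. Every continuous $g:D^2\to D$ is representable in $D$. By Lemma 13, every such $g$ satisfies

$$g(a,a)=g(a,b)+g(b,a).$$

Fix an arbitrary $d\in D$.

- Suppose $a\not\le b$. Let $g(x,y)=d$ if $x\not\le b$ and $y\not\le b$, and $g(x,y)=\bot$ otherwise. The equation gives $d=\bot+\bot$.
- Suppose $b\not\le a$. Let $g(x,y)=\bot$ if $x\le a$ and $y\le a$, and $g(x,y)=d$ otherwise. The equation gives $\bot=d+d$. By Proposition 7, $\lambda x.\,x+x\equiv I$, so $d+d=d$.

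In both cases $D$ is a singleton, contradicting $a\neq b$. ∎

### 5.2 A Finite Effect

Theorem 9 reduces equivalence of normal forms to a first-order problem. That problem can encode a counter machine.

**Theorem 15.** *There is an effect with finite signature and finite algebra for which observational equivalence of closed normal forms is undecidable.*

The proof is in Appendix C. It represents a unit of a counter by one evaluation of a subterm, and it detects a faulty computation by nondeterministically marking one such unit. This way of checking counters is familiar from the theory of data words [8].

## 6 Conclusion and Future Work

In call-by-name, contexts and first-order samplers have the same discriminating power. This holds on normal forms for every algebraic effect, and on all terms for tight effects. It yields tree characterizations for probability and memory, and a unique maximal sensible theory for memory. The negative results show that the hypothesis on infinite terms cannot simply be dropped, and that effectively comparable trees are not always available.

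The proof uses the fact that every piece of a call-by-name term can be extracted and run again at will. In dBang and in call-by-value, a term may wait for the result of a call, and a context cannot copy the waiting computation. For instance, $(\lambda z.\,x\,y)(x\,y)$ and $x\,y$ are equivalent in pure call-by-value although their trees differ [16]. Finding the right restriction of samplers for dBang remains open. So do an exact description of the effects for which Theorem 9 holds on all terms, and a classification of the finite effects for which equivalence of normal forms is decidable.

## A Proofs of Section 3

### A.1 Tightness

*Proof of Lemma 6.* Consider a stochastic effect, a tree $\tau$ and an initial state $s$. A strategy $\xi$ chooses a child at every $\sqcap$-node. It determines weights $w_\xi(l,s')\ge0$ on pairs of a leaf and a final state, with total weight at most $1$. We have

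$$\tau[v](s)=\min_\xi\sum_{l,s'}w_\xi(l,s')\,v(l)(s').$$

For finite trees this follows by induction. In general, the strategies form a compact space, and the value of a truncation under $\xi$ is continuous in $\xi$ and increases with the truncation. So the minimum commutes with the supremum over truncations.

The lower topology of $[0,1]^S$ is generated by the sets $\{b\mid b(s)<c\}$. Suppose $\tau[v](s)<c$. Choose $\xi$ whose sum is below $c-2\varepsilon$ for some $\varepsilon>0$, and choose finitely many pairs $(l,s')$ carrying all but $\varepsilon$ of its weight. If $v'(l)(s')<v(l)(s')+\varepsilon$ on these pairs, then $\tau[v'](s)<c$. This proves continuity.

For a free effect, $a\le\tau[v]$ is the conjunction of a condition independent of $v$ and of conditions $a_l\le v(l)$, where $a_l$ is the subtree of $a$ at the position of $l$. This defines a closed set of valuations. ∎

### A.2 Soundness

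*Proof of Proposition 7.* Fix $C,t,u$ and a stream $\beta$ fresh for $C\langle t\rangle$ and $C\langle u\rangle$. Fix further distinct streams $\alpha^1,\alpha^2,\dots$, fresh for $t$ and $u$. Let $F_0\subseteq F_1\subseteq\cdots$ be finite sets exhausting the variables. We turn the evaluation of $C$ into an increasing sequence of samplers.

**The samplers.** Closures are defined inductively. A closure is a pair $\langle w,\sigma\rangle$, where $w$ is a term that may contain addresses as holes and $\sigma$ is a partial map from variables to closures. A configuration $K=c\star\kappa$ consists of a closure $c$ and an infinite sequence $\kappa$ of closures. It also carries a counter $r$, the number of the next query.

Put $p_0(K)=\bot$, and define $p_{k+1}(K)$ as follows.

| $K$ | $p_{k+1}(K)$ |
|---|---|
| $\langle w\,w',\sigma\rangle\star\kappa$ | $p_k(\langle w,\sigma\rangle\star\langle w',\sigma\rangle\cdot\kappa)$ |
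| $\langle\lambda x.w,\sigma\rangle\star c\cdot\kappa$ | $p_k(\langle w,\sigma[x\mapsto c]\rangle\star\kappa)$ |
| $\langle\mathsf{op}(\vec w),\sigma\rangle\star\kappa$ | $\mathsf{op}\big((p_k(\langle w_i,\sigma\rangle\star\kappa))_i\big)$ |
| $\langle x,\sigma\rangle\star\kappa$ | $p_k(\sigma(x)\star\kappa)$ if $\sigma(x)$ is defined, and $\checkmark$ otherwise |
| $\langle a,\sigma\rangle\star\kappa$ | $\mathsf{ask}\ a\ \mathsf{as}\ \alpha^r,\zeta^r\ \mathsf{in}\ (p_k(K_y))_{y\in F_k}$ |

In the last row, $\sigma'=\sigma[\alpha^r_i\mapsto\kappa_i]_{i\in\mathbb N}$ and

$$K_y=\langle y,\sigma'\rangle\star\langle\zeta^r_0,\sigma'\rangle\cdot\langle\zeta^r_1,\sigma'\rangle\cdots,$$

with counter $r+1$.

Let $e$ be an environment for the addresses of $K$, for which $\alpha^r,\alpha^{r+1},\dots$ are fresh. The values $[\![p_k(K)]\!]_e$ increase with $k$. Call their supremum $V(K,e)$. By continuity, $V$ satisfies the equations corresponding to the table, with no restriction on $y$.

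**Read-back.** Define $\langle w,\sigma\rangle^e$ by filling the addresses of $w$ with their contents, allowing capture, and then applying the substitution $x\mapsto\sigma(x)^e$. Extend this to configurations. We claim that

$$V(K,e)=\mathrm{val}(K^e).\tag{2}$$

In the first three rows, $K^e$ makes one step to the read-back of the next configurations. In the fourth row, either the read-back is unchanged or $K^e$ is final. In the last row, freshness of $\alpha^r$ gives $K^e=(e(a)\star\alpha^r)\sigma'^e$. For each leaf $y\star\rho$ of $\mathrm{Tr}(e(a)\star\alpha^r)$ we also have

$$(y\star\rho)\sigma'^e=K_y^{\,e[\zeta^r\mapsto\rho]}.$$

By Lemma 1, $\mathrm{val}(K^e)$ thus satisfies the same equations as $V$. Induction on $k$ gives $V(K,e)\le\mathrm{val}(K^e)$.

For the converse, define $\mathrm{val}_0(P)=\bot$. Let $\mathrm{val}_{n+1}(P)$ be $1$ if $P$ is final, and otherwise the result of one step with $\mathrm{val}_n$ applied to the successors. Then $\mathrm{val}=\sup_n\mathrm{val}_n$. We prove $\mathrm{val}_n(K^e)\le V(K,e)$ by induction on $n$, with an inner induction on the head closure of $K$. The case $n=0$ is trivial.

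- The first three rows use the outer hypothesis.
- The fourth row uses the inner hypothesis, or is immediate if $K^e$ is final.
- In the last row, suppose that $e(a)$ is not a variable. Then every leaf of $\mathrm{Tr}(e(a)\star\alpha^r)$ is reached after at least one step, and the outer hypothesis applies to each $K_y$.
- In the last row, suppose that $e(a)$ is a variable $y$. The only leaf is $y\star\alpha^r$, and $\sigma'$ agrees with $\sigma$ on $y$. If $\sigma(y)$ is undefined, $K^e$ is final and $V(K,e)=1$. Otherwise $K$ has the same read-back and the same value $V$ as a configuration with head $\sigma(y)$, under the extended environment. Since $\sigma(y)$ is a component of $\langle a,\sigma\rangle$, the inner hypothesis applies.

This proves (2).

Finally, take $K=\langle C\langle o\rangle,\emptyset\rangle\star\langle\beta_0,\emptyset\rangle\cdot\langle\beta_1,\emptyset\rangle\cdots$ with counter $1$. By (2), $\mathrm{val}(C\langle t\rangle)=\sup_k[\![p_k(K)]\!]_t$, and likewise for $u$. Hence $t\preceq u$ implies $\mathrm{val}(C\langle t\rangle)\le\mathrm{val}(C\langle u\rangle)$. ∎

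### A.3 Definability

*Proof of Proposition 8.* Let $X=\{x_1,\dots,x_h\}$ be the set of free variables of $t$ and $u$. Rename $p$ so that each query at nesting depth $r$ binds $\alpha^r$ and $\zeta^r$, where the streams $\alpha^r$ are distinct and disjoint from $X$. Let $R$ bound the depth. Choose $\ell$ such that every address $\zeta^r_i$ used in $p$ has $i<\ell$.

**The contexts.** Fix $B\ge\ell$ and put

$$V_B=X\cup\{\alpha^r_j\mid 1\le r\le R,\ j<B\},\qquad J=(2B+1)\,|V_B|.$$

Number the elements $y$ of $V_B$ by $\#y\in\{0,\dots,|V_B|-1\}$, and define

$$L_y=2B+(2B+1)\,\#y,\qquad P_y=\lambda z_0\dots z_{L_y-1}\,k.\ k\,z_0\cdots z_{\ell-1}.$$

Translate samplers into terms, treating addresses as new variables:

$$\lceil\bot\rceil=\Omega,\qquad\lceil\checkmark\rceil=I,\qquad\lceil\mathsf{op}(\vec q)\rceil=\mathsf{op}(\lceil\vec q\,\rceil),$$

$$\lceil\mathsf{ask}\ a\ \mathsf{as}\ \alpha^r,\zeta^r\ \mathsf{in}\ (q_y)\rceil=a\ P_{\alpha^r_0}\cdots P_{\alpha^r_{B-1}}\ c_0\cdots c_{J-1}.$$

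Here

$$c_g=\lambda\zeta^r_0\dots\zeta^r_{\ell-1}\,w_{g+1}\dots w_{J-1}.\lceil q_y\rceil,$$

where the $w_i$ are fresh and $y$ is the variable with $\#y=\lfloor g/(2B+1)\rfloor$. Finally, set

$$C_B=\big(\lambda x_1\dots x_h.\,(\lambda o.\lceil p\rceil)\,\diamond\big)\,P_{x_1}\cdots P_{x_h}.$$

**The simulation.** Let $q$ be a subsampler of $p$ lying under $r-1$ queries. Let $e$ be an environment for $q$ whose free variables lie in $X$ and $\alpha^1,\dots,\alpha^{r-1}$. Call a substitution $\sigma$ *suitable* if $\sigma(y)=P_y$ for every such variable $y$ that belongs to $V_B$. For a fixed further stream $\beta$, define

$$U_B(q,e,\sigma)=\mathrm{val}\big(\lceil q\rceil\{e(a)\sigma/a\}_a\star\beta\big).$$

Then $\mathrm{val}(C_B\langle t\rangle)=U_B(p,o\mapsto t,\sigma_0)$, where $\sigma_0(x_i)=P_{x_i}$, and likewise for $u$. The function $U_B$ sends $\bot$ to $\bot$, sends $\checkmark$ to $1$, and commutes with operations.

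Suppose that $q$ is a query of $a$. The process then reaches $e(a)\sigma\star\pi$, where

$$\pi=P_{\alpha^r_0}\cdots P_{\alpha^r_{B-1}}\cdot c'_0\cdots c'_{J-1}\cdot\beta$$

and $c'_g$ is $c_g$ with its free addresses instantiated. Put $\sigma'=\sigma[\alpha^r_i\mapsto\pi_i]_{i\in\mathbb N}$, which is suitable at the next depth. By Lemma 1,

$$U_B(q,e,\sigma)=\mathrm{Tr}(e(a)\star\alpha^r)\big[\,y\star\rho\mapsto\mathrm{val}(\sigma'(y)\star\rho\sigma')\,\big].\tag{3}$$

Call a leaf $y\star\rho$ *$B$-small* if $y\in V_B$ and it has the form (1) with $m,n\le B$. Every leaf is $B$-small for all large $B$. We claim that, for a $B$-small leaf,

$$\mathrm{val}(\sigma'(y)\star\rho\sigma')=U_B(q_y,e[\zeta^r\mapsto\rho],\sigma').\tag{4}$$

Indeed, $\sigma'(y)=P_y$. Since $L_y\ge m$, we have $\rho_{L_y}=\alpha^r_{n+L_y-m}=\alpha^r_{B+g}$, where

$$g=(B+n-m)+(2B+1)\,\#y.$$

As $0\le B+n-m\le2B$, we get $0\le g<J$ and $\lfloor g/(2B+1)\rfloor=\#y$. So $P_y$ binds $k$ to $c'_g$, and the process reaches

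$$c'_g\star\rho_0\sigma'\cdots\rho_{\ell-1}\sigma'\cdot c'_{g+1}\cdots c'_{J-1}\cdot\beta.$$

The term $c'_g$ binds the new addresses, discards the remaining $c'_i$, and continues with $\lceil q_y\rceil$ on the stack $\beta$. On the old addresses $b$ we have $e(b)\sigma=e(b)\sigma'$, by freshness of $\alpha^r$. This proves (4).

**Part 1.** Define $[\![q]\!]^B_e$ like $[\![q]\!]_e$, except that leaves which are not $B$-small receive $\bot$. By induction on $q$, using (3) and (4), we have $[\![q]\!]^B_e\le U_B(q,e,\sigma)$ for every suitable $\sigma$. By induction and Scott continuity, $[\![q]\!]^B_e$ increases with $B$ and has supremum $[\![q]\!]_e$. Take $a_B=[\![p]\!]^B_t$.

**Part 2.** Suppose first that $u$ is finitary. Induction on $q$ shows that, if all terms of $e$ are finitary, then $U_B(q,e,\sigma)=[\![q]\!]_e$ for all large $B$ and all suitable $\sigma$. This is because each query has only finitely many leaves.

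Suppose now that the effect is tight. We show by induction on $q$ that, for every lower-open set $O\ni[\![q]\!]_e$, one has $U_B(q,e,\sigma)\in O$ for all large $B$ and all suitable $\sigma$.

The constants are immediate. For an operation, apply tightness to the tree with a single node, and then the induction hypothesis.

For a query, tightness gives finitely many leaves $y\star\rho$, and an open neighbourhood of $[\![q_y]\!]_{e[\zeta^r\mapsto\rho]}$ for each of them, with the following property. Every valuation that lies in these neighbourhoods on these leaves evaluates the tree into $O$. For large $B$, these leaves are $B$-small. By (4) and the induction hypothesis, the valuation in (3) then lies in their neighbourhoods.

Taking $q=p$ and $O=\{b\mid a\not\le b\}$ concludes the proof. ∎

## B Proofs of Section 4

*Proof of Theorem 11.* Write $t\approx u$ if $t\preceq u$ and $u\preceq t$. By Lemma 6 and Theorem 9, the relations $\approx$ and $\equiv$ coincide.

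Let $R$ be a bisimulation. Induction on $p$ shows that $[\![p]\!]_e=[\![p]\!]_{e'}$ whenever $e$ and $e'$ are pointwise related by $R$. In the case of a query, the induction hypothesis says that the two valuations are the same function of the head variable and of the $R$-classes of the stack entries. Thus $R\subseteq{\approx}$.

It remains to show that $\approx$ is a bisimulation. Let $t\approx u$. Fix a fresh stream $\alpha$, states $s,s'$ and a variable $y$. Let $\mu$ and $\nu$ be the measures induced by $\mu_{t,s}(s',y,\cdot)$ and $\mu_{u,s}(s',y,\cdot)$ on stacks modulo pointwise $\approx$. Both are supported on a countable set $Z$ of classes.

Consider the functions

$$f(\rho)=[\![q]\!]_{\rho_i}(r),$$

where $q$ is a sampler with the single free address $o$, $i\in\mathbb N$ and $r\in S$. They take values in $[0,1]$, and they separate the points of $Z$ by definition of $\approx$.

Write $q;q'$ for the result of replacing every $\checkmark$ in $q$ by $q'$. If $q'$ starts with a $\mathsf{put}$, its value is a constant function $c$. If moreover $q'$ uses no name bound in $q$, then $[\![q;q']\!]=c\cdot[\![q]\!]$, because all operations are linear.

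Now take functions $f_1,\dots,f_k$ as above, given by triples $(q_j,i_j,r_j)$. Consider the sampler that asks $o$ as $\alpha,\zeta$, diverges unless the head variable is $y$, uses $\mathsf{get}$ to diverge unless the state is $s'$, and then runs

$$\mathsf{put}_{r_1}(q_1\{\zeta_{i_1}/o\});\ \cdots;\ \mathsf{put}_{r_k}(q_k\{\zeta_{i_k}/o\});\ \checkmark.$$

Its value at $s$ is $\int f_1\cdots f_k\,d\mu$ on $t$ and $\int f_1\cdots f_k\,d\nu$ on $u$. So $\mu$ and $\nu$ give the same integral to every polynomial in the functions $f$, including the constants.

Fix $z\in Z$, and enumerate the other points of $Z$ as $z_1,z_2,\dots$. Choose $f_j$ separating $z$ from $z_j$. The polynomials

$$h_n=\prod_{j\le n}\big(1-(f_j-f_j(z))^2\big)^n$$

take values in $[0,1]$ and converge pointwise on $Z$ to the indicator of $z$. If $Z$ is finite, the product is taken over the available indices. Dominated convergence gives $\mu(z)=\nu(z)$. ∎

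## C Proofs of Section 5

### C.1 Angelic Choice

*Proof of Lemma 13.* Every stack that occurs in a run of $C\langle t_i\rangle\star\beta$ consists of finitely many terms followed by a tail of $\beta$. On any such stack, $T$ can discard those terms and then reach a leaf through $I$.

Define a *generic run* of $C$ by putting a fresh variable $h$ in the hole and adding one rule. At the $k$-th process of the form $h\star w\cdot\pi$, the run continues with $w\star a_k\cdot b_k\cdot\pi$, where $a_k$ and $b_k$ are fresh variables. The run stops when a variable other than $h$ reaches the head.

Up to that point, the runs of $C\langle t_1\rangle$ are the instances of generic runs with $h:=t_1$ and $(a_k,b_k):=(T,T)$. The runs of $C\langle t_2\rangle$ are the instances with $h:=t_2$ and each pair $(a_k,b_k)$ chosen independently among $(T,\Omega)$ and $(\Omega,T)$.

A successful run of either term therefore gives a generic run that stops. Conversely, suppose that a generic run stops at a variable $z$. If $z$ is not among the $a_k,b_k$, its instances reach a leaf. Otherwise, for both terms we can choose an instance with $z:=T$, and that run can be continued to a leaf. Hence $\mathrm{val}(C\langle t_1\rangle)=\mathrm{val}(C\langle t_2\rangle)$. ∎

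### C.2 A Finite Effect

*Proof of Theorem 15.* Fix a two-counter machine for which it is undecidable whether it halts from the counter values $(n,0)$ [22]. Its transitions are increments, decrements of a positive counter, and zero tests.

**The effect.** The alphabet consists of the transitions and of the letters $\mathsf s^j,\mathsf i_k^j,\mathsf d_k^j$, for $k\in\{1,2\}$ and $j\in\{0,1,2,*\}$. The *colours* of a word are its superscripts, with $*$ read as $2$.

A word is *well formed* if, ignoring superscripts, it is $\mathsf s\,(\mathsf i_1)^m\,\mathsf s$ for some $m$, followed by a path of transitions from the initial to the halting control state. In this path, each increment of counter $k$ is followed by one letter $\mathsf i_k$ and each decrement by one letter $\mathsf d_k$. No other letters occur.

A word is *faulty* if it contains exactly one letter of the form $\mathsf i_k^*$ and one of the following holds:

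- it contains at least two letters $\mathsf d_k^*$;
- a zero test of counter $k$ occurs after $\mathsf i_k^*$ and before every $\mathsf d_k^*$.

Let $L$ be the regular language of the words of the following three kinds:

- words whose set of colours is $\{0,1\}$ or $\{1,2\}$;
- well-formed words whose set of colours is $\{0\}$;
- faulty words whose set of colours is $\{2\}$.

Let $Q$ be the state set of the minimal automaton of $L$. Take $A=\mathcal P(Q)$, with $1$ the set of accepting states and $+$ the union. Each letter $\gamma$ is a unary operation, given by $\gamma(Y)=\{q\mid q\cdot\gamma\in Y\}$. A state $q$ then belongs to the value of a sampler exactly when some run reaching $\checkmark$ emits a word accepted from $q$.

**The terms.** Write $[w_1,\dots,w_m]$ for $\lambda x.\,x\,w_1\cdots w_m$. Put $D_k^j=\mathsf d_k^j(I)$ and $O_k^j=\mathsf i_k^j([D_k^j])$. Put also

$$W(j;\,j_1\dots j_n;\,w_1,w_2)=\mathsf s^j\Big(\mathsf i_1^{j_1}\big(\cdots\mathsf i_1^{j_n}\big(\mathsf s^j([w_1,w_2,D_1^{j_1},\dots,D_1^{j_n}])\big)\cdots\big)\Big).$$

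Define the closed normal forms

$$t_n=W(0;\,0\dots0;\,O_1^0,O_2^0),$$

$$u_n=W(1;\,1\dots1;\,O_1^1,O_2^1)\ +\sum_{\vec\jmath\,\in\{2,*\}^n}W(2;\,\vec\jmath;\,O_1^2+O_1^*,\ O_2^2+O_2^*).$$

Each letter $\mathsf i_k$ emitted by a query creates an *object*, namely the corresponding stored field $D_k$. Each letter $\mathsf d_k$ emitted by a query uses an object created earlier.

Corresponding queries on $t_n$ and $u_n$ return the same head variables. So every run of a sampler on $t_n$ is also available on $u_n$, where only the superscripts of the letters emitted by queries change. We claim that $t_n\preceq u_n$ if and only if the machine does not halt from $(n,0)$.

**The machine halts.** Consider the sampler that asks $o$ once and then emits the transitions of the halting computation. After an increment it asks the field $O_k$. After a decrement it uses an object of counter $k$ that it has not used before.

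On $t_n$, this emits a well-formed word of colour $0$, which is in $L$. On $u_n$, it emits either a word of colour $1$ or a word of colour $2$ that is not faulty. Neither is in $L$. So $t_n\not\preceq u_n$.

**The machine does not halt.** Suppose that a run of a sampler on $t_n$ reaches $\checkmark$ with a word accepted from $q$. Every state of $Q$ is reachable, so by prefixing letters to the sampler we may assume that $q$ is the initial state.

If the run never asks $o$, it emits the same word on $u_n$. Otherwise its word contains colour $0$ and lies in $L$, so its set of colours is $\{0\}$ or $\{0,1\}$. There are three cases.

- The sampler itself emits a letter of colour $0$. Always choose the first summand of $u_n$. The set of colours becomes $\{0,1\}$.
- The sampler itself emits a letter of colour $1$ but none of colour $0$. Always choose one of the other summands. The set of colours becomes $\{1,2\}$.
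- The sampler itself emits no coloured letter. Then the word is well formed, $o$ is asked exactly once, and the initial block creates $n$ objects. Suppose that no object is used twice, and that no zero test of counter $k$ occurs while an object of counter $k$ is created and unused. Counting the unused objects then gives a halting computation from $(n,0)$, which is impossible. So some object violates one of these two conditions. On $u_n$, give that object the superscript $*$ and every other coloured letter the superscript $2$. The resulting word is faulty.

In each case some run on $u_n$ emits a word of $L$. Hence $t_n\preceq u_n$, which proves the claim.

Normal forms are finitary. By Theorem 9, $t_n\sqsubseteq u_n$ holds exactly when the machine does not halt from $(n,0)$.

Finally, Proposition 7 gives $w+w\equiv w$, $w\sqsubseteq w+w'$ and $w'\sqsubseteq w+w'$ for all terms $w,w'$. Since $\sqsubseteq$ is closed under contexts, $t_n\sqsubseteq u_n$ is equivalent to $t_n+u_n\equiv u_n$. Observational equivalence of closed normal forms is therefore undecidable. ∎
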